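\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\la}[1]{\langle #1\rangle}

\title{Spatial Decay of Axisymmetric Viscous Flow\\ with Zero Average Drift and Data of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spatial decay of three-dimensional Navier--Stokes flows, steady or time-periodic, that tend to rest at infinity. No restriction is placed on the size of the data. The flow is axisymmetric without swirl, and may be produced by a body oscillating along its axis. If the averaged vorticity has one sign outside some ball, we show that the velocity decays like $|x|^{-1}$, which is optimal when the net force is not zero. If instead it has the sign pattern of two opposite, mirror-symmetric jets, the velocity decays like $|x|^{-2}$, and we find its leading term. We verify these sign conditions for open sets of forces that contain whole cones. This gives physically reasonable solutions for an open set of axisymmetric data with arbitrarily large net force.
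\end{abstract}

\section{Introduction}
Let a rigid body of revolution, $\mathscr B$, move back and forth along its axis in a Navier--Stokes liquid that fills the rest of space and is at rest at infinity. Its velocity $\xi(t)e_3$ has period $T$ and zero average. The liquid may also be subject to a $T$-periodic force $b$ of bounded support. In a frame attached to $\mathscr B$, and with unit viscosity, the velocity $v$ and pressure $q$ satisfy
\begin{equation}\label{PR}
\begin{gathered}
\left.\begin{array}{l}
\partial_tv-\xi(t)\,\partial_3v+v\cdot\nabla v=\Delta v-\nabla q+b\\[3pt]
\Div v=0\end{array}\right\}\ \text{in }\Omega\times\R,\\
v=\xi(t)e_3\ \text{ on }\partial\Omega\times\R,\qquad \lim_{|x|\to\infty}v=0,
\end{gathered}
\end{equation}
where $\Omega$ is the exterior of $\mathscr B$. We include the case $\Omega=\R^3$, and the steady case in which $\xi\equiv0$ and $b$ does not depend on time.

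We ask how fast $v$ decays at large distances \emph{when the data are not small}. The expected rate is $|x|^{-1}$. Solutions having it are called physically reasonable, after Finn.

The question goes back to Leray \cite{Le}, who constructed steady solutions for data of any size but obtained no rate of decay. If the body has a nonzero constant velocity, the rate was found by Babenko \cite{Ba}. His argument treats the convective term as a perturbation of the Oseen operator. Without a drift, the convective and viscous terms have the same order at the rate $|x|^{-1}$, and the problem has remained open; see \cite[Chapter X]{GaB}. The same is true for the time-periodic weak solutions of Galdi and Silvestre \cite{GS}.

For small data much is known. Finn \cite{Fi} proved the existence of physically reasonable steady solutions, and Korolev and \v Sver\'ak \cite{KS} showed that their leading term is a Landau solution. Time-periodic flow around a body at rest is treated in \cite{GaSo,KMT}; see also \cite{Ao} for forces of critical decay. The oscillating body is treated by Galdi \cite{Ga}, with extensions in \cite{Ga2}. These existence proofs are perturbative, and they require, in particular, a small net force.

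For large data, even axial symmetry has not led to the expected rate. The known estimates for axisymmetric solutions with finite Dirichlet integral give a velocity of order $\varrho^{-1/2}(\log\varrho)^{1/2}$, where $\varrho$ is the distance from the axis \cite{CPZ,We}. In the absence of swirl there is a Liouville theorem \cite{KPR}, but it concerns unforced flow in the whole space. We know of no result that gives the rate $|x|^{-1}$ for an open set of data with arbitrarily large net force.

We obtain such a result for axisymmetric flow without swirl, by replacing smallness with a sign. In Theorem \ref{thm:decay} we show that $v$ is physically reasonable whenever the time-averaged azimuthal vorticity has one sign outside some ball. Nothing is assumed about the flow inside that ball. When the net force is not zero, this sign condition is necessary for the flow to approach a Landau solution (Remark \ref{rem:nec}). In Theorem \ref{thm:asym} we show that it is also sufficient if the net force is small, however large the data may be.

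The same theorems cover mirror-symmetric flows whose vorticity has the sign of two jets leaving along the axis. Here the velocity decays like $|x|^{-2}$, with an explicit leading term. Thus the two jets lose all their momentum, whatever their strength. A loss of this kind was predicted, by formal asymptotics, by Schneider \cite{Sch} for a round jet issuing from a wall.

In Theorems \ref{thm:ex} and \ref{thm:obst} the sign conditions are proved rather than assumed. For example, let $\Omega=\R^3$, let $\xi$ be arbitrary, and let $b=\beta(|x|,t)e_3$ with $\beta\not\equiv0$ nonincreasing in $|x|$ and of any size. Then \eqref{PR} has a physically reasonable solution. The same holds for all nearby axisymmetric forces without swirl and, in the steady case, in the presence of a small obstacle with the no-slip condition.

Our method has two steps. The first is the idea of \cite{Ga}. Since $\xi$ has zero average, the displacement of the body is bounded, so the drift can be removed by a change of variables that does not affect rates of decay. The oscillatory component of the flow then decays faster than the averaged one, and the far field is governed by a steady problem. We observe that this reduction needs no smallness of the data. It is enough that $v$ tends to zero.

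The second step takes the place of the contraction argument of \cite{Ga}. We test the averaged equations with the field of a point source placed far upstream on the axis. This expresses the head pressure at that point through the net force and a quadratic form in the vorticity. The kernel of the form is positive, and the sign of the vorticity makes the head pressure essentially nonpositive there. Hence the net force bounds the kinetic energy in large balls, at exactly the critical scale.

The ingredients of this step have precedents. Radial test fields are used for the head pressure in \cite{FR,SS}. Its monotonicity along curves of zero vorticity is due to Amick \cite{Am}. Positive interaction kernels for vorticity of one sign appear in the study of the Euler equations \cite{CJ,ISG}.

We stress what is not proved. Flows with swirl, or whose vorticity has other sign patterns at large distances, are not covered, so the problem for general large data remains open. Also, when the net force is large we obtain the sharp rate but do not identify the leading term.

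The paper is organized as follows. In Section 2 we reduce the far field to a steady problem. In Section 3 we prove the decay estimates, and in Section 4 we find the leading terms. Section 5 is devoted to existence for large data.

\section{Reduction to a Steady-State Problem}
We first fix the notation. We write $B_R(a)$ for the ball in $\R^3$ with center $a$ and radius $R$, $B_R=B_R(0)$, and $\la x=(1+|x|^2)^{1/2}$. The norm of $L^p$ is $\|\cdot\|_p$. A bar denotes the average over a period, and $h^\pm$ are the positive and negative parts of a function $h$.

Let $(\varrho,\theta,z)$ be cylindrical coordinates, with $z=x_3$. A field is \emph{axisymmetric without swirl} if it has the form $u_\varrho(\varrho,z)e_\varrho+u_z(\varrho,z)e_3$. It is \emph{mirror-symmetric} if, in addition, $u_\varrho$ is even and $u_z$ is odd in $z$. A solenoidal field of this form with zero flux can be written as
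\begin{equation}\label{phi}
u_\varrho=-\varrho\,\partial_z\phi,\qquad u_z=2\phi+\varrho\,\partial_\varrho\phi ,
\end{equation}
where $\psi=\varrho^2\phi$ is the Stokes stream function. We write $\curl u=\omega e_\theta$ and $\zeta=\omega/\varrho$.

Functions of $(\varrho,z)$ will also be regarded as functions of $y\in\R^4\times\R$, with $\varrho$ the length of the first component of $y$. Balls in $\R^5$ are denoted by $\BB_R$, $\BB_R(a)$, and the Laplacian by $\Delta_5$. Then $\phi$ and $\zeta$ are smooth in $y$ if $u$ is smooth, and
\begin{equation}\label{five}
-\Delta_5\phi=\zeta,\qquad dy=\pi\varrho^2\,dx,\qquad \curl u\times u=\zeta\,\nabla\psi .
\end{equation}
Throughout, $\xi$ is smooth and $T$-periodic with $\bar\xi=0$.

\begin{definition}
A field $v$ is \emph{admissible} if, outside some ball containing $\mathscr B$ and the support of $b$, it has the following properties:
\begin{itemize}
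\item[(i)] it is a smooth $T$-periodic solution of the differential equations in \eqref{PR};
\item[(ii)] it is axisymmetric without swirl, and has zero flux through spheres;
\item[(iii)] $\int_0^T\|\nabla v\|_2^2\,dt<\infty$, and $v\to0$ as $|x|\to\infty$, uniformly in $t$.
\end{itemize}
\end{definition}
In particular, every steady solution of Leray that is axisymmetric without swirl is admissible.

Following \cite{Ga}, we set
\begin{equation}\label{frame}
u(x,t)=v(x-x_0(t)e_3,t),\qquad x_0(t)=\int_0^t\xi(s)\,ds .
\end{equation}
Because $\bar\xi=0$, the function $x_0$ is periodic and bounded. Hence, outside a fixed ball, $u$ is a $T$-periodic solution of the unforced Navier--Stokes equations, with a pressure $p$. The \emph{net force} is the number
\[
F=e_3\cdot\int_{\partial B_R}\big(\overline{u\otimes u}+\bar p\,I-\nabla\bar u-(\nabla\bar u)^\top\big)\,n ,
\]
which is independent of $R$ for large $R$.

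\begin{lemma}\label{lem:red}
Let $v$ be admissible. Then, for large $|x|$ and all $t$,
\begin{equation}\label{osc}
|u(x,t)-\bar u(x)|\le C|x|^{-3}.
\end{equation}
Moreover, there are smooth fields $V$, $P$, $f$ on $\R^3$, with $V$ and $f$ axisymmetric without swirl and $V=\bar u$ outside a ball, such that
\begin{gather}
V\cdot\nabla V=\Delta V-\nabla P+f,\qquad \Div V=0,\label{st}\\
|f|+|\nabla f|\le C\la x^{-5},\qquad \int_{\R^3}f=Fe_3 .\label{force}
\end{gather}
The functions $P$, $V$ and all derivatives of $V$ tend to zero at infinity. If $\bar u$ is mirror-symmetric outside a ball, then $V$ can be taken mirror-symmetric.
\end{lemma}

\begin{proof}
Multiply $\phi$ and $p$ by a radial cut-off function that vanishes in a large ball and equals $1$ near infinity. We obtain a $T$-periodic solution in the whole space, still denoted by $(u,p)$, with a smooth force $f_0$ of bounded support, and $\int\bar f_0=Fe_3$. Since $u$ is bounded, Serrin's interior estimates \cite{Se} show that all its spatial derivatives are bounded. By interpolation they tend to zero at infinity.

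Let $\mathcal O(x,s)$ be the fundamental tensor of the nonstationary Stokes system. It satisfies
\[
|\nabla^j\partial_s^l\mathcal O(x,s)|\le C(|x|^2+s)^{-(3+j)/2-l}.
\]
If $h$ is $T$-periodic with zero average, then $h_1=\int_0^th$ is periodic. Integrating by parts in Duhamel's formula, we define
\[
\mathcal Th(t)=\int_0^T\!\mathcal O(s)*h(t-s)\,ds+\mathcal O(T)*h_1(t)+\int_T^\infty\!\partial_s\mathcal O(s)*h_1(t-s)\,ds .
\]
This is a periodic solution, with zero average, of the Stokes system with force $h$. The estimate on $\mathcal O$ gives (compare \cite{EK})
\[
|\mathcal Th|\le k_0*\sup_t|h|,\qquad |\mathcal T\Div h|\le k_1*\sup_t|h|,\qquad k_j=C|x|^{-1-j}\la x^{-2}.
\]
Put $w=u-\bar u$. We claim that
\[
w=\mathcal T(f_0-\bar f_0)-\mathcal T\Div(u\otimes u-\overline{u\otimes u}).
\]
Indeed, the difference of the two sides is a periodic solution of the homogeneous Stokes system that has zero average and vanishes at infinity. Each Fourier mode in time of its curl is a tempered solution of $(i\lambda-\Delta)h=0$ with $\lambda\ne0$, and so is zero. The difference is therefore harmonic, hence zero.

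Set $W=\sup_t|w|$ and $U=\sup_t|u|$. It follows that
\[
W\le C\la x^{-3}+C\,k_1*(UW).
\]
For $\delta>0$ let $m_\delta=\la x^{-3}+\delta$ and $N_\delta=\sup W/m_\delta<\infty$. We have $k_1*m_\delta\le Cm_\delta$, with $C$ independent of $\delta$. For any $\varepsilon>0$ we have $U\le\varepsilon$ outside a ball, and the part of $UW$ inside that ball contributes at most $C_\varepsilon\la x^{-4}$. Hence $N_\delta\le C_\varepsilon+C\varepsilon N_\delta$. Taking $\varepsilon$ small and letting $\delta\to0$, we get \eqref{osc}.

By interpolation, each spatial derivative of $w$ is $O(\la x^{-5/2})$. Averaging the equations, we obtain \eqref{st} and \eqref{force} with
\[
V=\bar u,\qquad f=\bar f_0-\Div\overline{w\otimes w}.
\]
Finally, $\nabla V\in L^2$ and $V\to0$, so $V\in L^6$. By the Calder\'on--Zygmund theorem, the equation $\Delta P_1=\Div f-\Div\Div(V\otimes V)$ has a solution $P_1\in L^3$. The function $P-P_1$ is harmonic, and $\nabla P\to0$ by \eqref{st}, so $P-P_1$ is constant. We take this constant to be zero. Then $P\in L^3$ has bounded gradient, and therefore tends to zero.
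\end{proof}

We shall also need the fact that, for steady flow, a local bound on the energy suffices for regularity.

\begin{lemma}\label{lem:reg}
Let $A=\{1\le|x|\le2\}$ and $A^*=\{\frac12\le|x|\le3\}$. Let $V$ be a smooth solution of \eqref{st} in $A^*$ with $\|V\|_{L^2(A^*)}+\|f\|_{C^1(A^*)}\le K$. Then
\[
\|V\|_{C^{2,1/2}(A)}\le C(K),\qquad \sup_A|V|\le C(K)\,\|V\|_{L^2(A)}^{2/5}.
\]
\end{lemma}

\begin{proof}
Consider concentric balls $D_s\subset D_t$ with center in $A$ and radii $\frac18\le s<t\le\frac14$. Put $X(t)=\|\nabla V\|_{L^2(D_t)}$. Constants may depend on $K$. On $D_t$ we have $\|V\|_3\le C(1+X(t))^{1/2}$ by interpolation. After subtracting a constant from $P$, equation \eqref{st} gives
\[
\|P\|_{3/2}\le C(1+X(t)+\|V\|_3^2).
\]
Test \eqref{st} with $\chi^2V$, where $\chi$ is a cut-off function between the two balls. We find
\[
X(s)^2\le C(t-s)^{-2}(1+X(t))^{3/2}\le\tfrac12X(t)^2+C(t-s)^{-8}.
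\]
The iteration lemma \cite[Lemma V.3.1]{Gi} yields $X(\frac18)\le C$. The first estimate now follows from the interior regularity of steady weak solutions \cite[Chapter IX]{GaB}. The second follows by interpolation between $L^2$ and $C^1$.
\end{proof}

\section{Spatial Decay for Data of Arbitrary Size}
We consider admissible flows that satisfy one of the following conditions outside some ball:
\begin{itemize}
\item[(A)] $\bar\zeta\ge0$;
\item[(B)] $\bar u$ is mirror-symmetric and $z\bar\zeta\ge0$.
\end{itemize}
The case $\bar\zeta\le0$ reduces to (A) by a reflection. In this section $\phi$, $\psi$ and $\zeta$ refer to the field $V$ of Lemma \ref{lem:red}.

In terms of the head pressure $\Phi=P+\frac12|V|^2$, equation \eqref{st} reads
\begin{equation}\label{lamb}
\nabla\Phi=-\zeta\,\nabla\psi-\curl(\omega e_\theta)+f .
\end{equation}
Note that $\Phi\to0$ at infinity. On the axis, \eqref{lamb} gives $\partial_z\Phi=-2\zeta+f_3$. Integrating from $z=-\infty$, we obtain
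\begin{equation}\label{signA}
\Phi(-Re_3)\le CR^{-4}\quad\text{for large $R$, in case (A).}
\end{equation}
In case (B) we have $\zeta=0$ on the plane $z=0$, and there \eqref{lamb} gives $\partial_\varrho\Phi=\varrho\,\partial_z\zeta+f_\varrho$. Since $\partial_z\zeta\ge0$ on this plane for large $\varrho$, we obtain
\begin{equation}\label{signB}
\Phi\le C\la x^{-4}\quad\text{on $\{z=0\}$, in case (B).}
\end{equation}

For $y,y'\in\R^5$ let $D=|y-y'|$, and let $D_*$ be the distance from $y$ to the mirror image of $y'$. A prime denotes evaluation at $y'$. We set
\[
\HH=\R^5,\ \ \Gamma=D^{-3}\ \text{ in case (A)};\qquad
\HH=\{z>0\},\ \ \Gamma=D^{-3}-D_*^{-3}\ \text{ in case (B)}.
\]
Thus $\Gamma/8\pi^2$ is the Green function of $\HH$. In $\HH$, the function $\zeta^-$ is bounded and has bounded support. Define
\[
\phi_\pm(y)=\frac1{8\pi^2}\int_\HH\Gamma(y,y')\,\zeta^\pm(y')\,dy'.
\]
The function $\phi=\varrho^{-2}\int_0^\varrho sV_z\,ds$ tends to zero at infinity, and in case (B) it vanishes on $\partial\HH$. The superharmonic function $\phi+\phi_-$ has the same two properties, so by the Riesz decomposition it equals $\phi_+$. Therefore
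\begin{equation}\label{green}
\phi=\phi_+-\phi_-,\qquad \sup_\HH\phi_+<\infty .
\end{equation}
In case (B), since $D_*^2-D^2=4zz'$, we have
\begin{equation}\label{gB}
6zz'D_*^{-5}\le\Gamma\le6zz'D^{-5}.
\end{equation}
In particular, $\zeta^+\la y^{-3}$ is integrable over $\HH$ in case (A), and $z\zeta^+\la y^{-5}$ is integrable in case (B).

Now fix a large $R$, and put
\[
a=-Re_3,\qquad d=|y-a|=|x-a|,\qquad \eta=d^{-3}.
\]
We introduce the symmetric kernel
\[
K=\tfrac14(\eta+\eta')\Gamma+\tfrac34(\eta-\eta')(d'^2-d^2)\Gamma_5+K_*,
\]
where
\[
\begin{array}{lll}
\Gamma_5=D^{-5},& K_*=0&\text{in case (A)},\\[3pt]
\Gamma_5=D^{-5}-D_*^{-5},& K_*=3R(\eta z'+\eta'z)D_*^{-5}&\text{in case (B)}.
\end{array}
\]
\emph{All three terms of $K$ are nonnegative on $\HH\times\HH$.} Moreover, $\Gamma_5\le\frac53D^{-2}\Gamma$, and
\[
(\eta-\eta')(d'^2-d^2)=\frac{(d-d')^2(d+d')(d^2+dd'+d'^2)}{d^3d'^3}\le CD^2(\eta+\eta').
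\]
Consequently,
\begin{equation}\label{Kbound}
\tfrac14(\eta+\eta')\Gamma+K_*\le K\le C(\eta+\eta')\Gamma+K_* .
\end{equation}
We first show that the region where the vorticity has the wrong sign is harmless.

\begin{lemma}\label{lem:cross}
The integral $\iint_{\HH\times\HH}K\,|\zeta(y)|\,\zeta^-(y')\,dy\,dy'$ is $O(R^{-3})$ in case (A), and $O(R^{-2})$ in case (B).
\end{lemma}

\begin{proof}
Consider case (A). By \eqref{Kbound}, the integral is bounded by a multiple of
\[
\int\eta\,\zeta^-(\phi_++\phi_-)\,dy+\int\eta\,|\zeta|\,\phi_-\,dy .
\]
The first term is $O(R^{-3})$, by \eqref{green}. In the second we use
\[
\eta\,\phi_-\le Cd^{-3}\la y^{-3}\le CR^{-3}(d^{-3}+\la y^{-3}).
\]
This bounds it by $CR^{-3}\big(1+\phi_+(a)+\phi_-(a)\big)=O(R^{-3})$.

In case (B) we have $d\ge R$ in $\HH$. Hence
\[
K\le CR^{-3}\Gamma+3R^{-2}(z+z')D_*^{-5}.
\]
The first term is treated as before. It remains to see that $\iint(z+z')D_*^{-5}|\zeta(y)|\,\zeta^-(y')$ is finite. For bounded $y$ this follows from $z+z'\le D_*$. For large $y$ the inner integral is at most $C(1+z)\la y^{-5}$. The product of this function with $|\zeta|$ is integrable over $\{z>1\}$ by \eqref{gB} and \eqref{green}, and over the slab $\{0<z<1\}$ because $\zeta$ is bounded.
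\end{proof}

The next lemma contains the basic identity.

\begin{lemma}\label{lem:id}
Let $Q=\dfrac1{8\pi^3}\displaystyle\iint_{\HH\times\HH}K\,\zeta\,\zeta'\,dy\,dy'$. Then
\begin{align}
Q&=4\pi\,\Phi(a)+\int_{\R^3}\frac{f\cdot(x-a)}{d^3}\,dx&&\text{in case (A)},\label{idA}\\
Q&=R\int_{\{z=0\}}\frac{\Phi}{d^3}\,dS+\int_{\{z>0\}}\frac{f\cdot(x-a)}{d^3}\,dx&&\text{in case (B)}.\label{idB}
\end{align}
\end{lemma}

\begin{proof}
Let $G_s=B_s(a)$ in case (A), and $G_s=B_s(a)\cap\{z>0\}$ in case (B). We multiply \eqref{lamb} by $x-a$ and integrate over $G_s$. The viscous term equals the boundary integral of $-(n\times\omega e_\theta)\cdot(x-a)$. This vanishes, because $n$ is parallel to $x-a$ on the sphere, and $\omega=0$ on the plane. With $m(s)=s^{-3}\int_{G_s}\Phi$, we obtain
\begin{equation}\label{mono}
s^4\,\frac{dm}{ds}=\mathcal B(s)-\mathcal P(s)+\int_{G_s}f\cdot(x-a)\,dx .
\end{equation}
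Here $\mathcal B=0$ in case (A), $\mathcal B(s)=R\int_{\{z=0\}\cap B_s(a)}\Phi\,dS$ in case (B), and, by \eqref{five},
\[
\mathcal P(s)=\int_{G_s}\zeta\,(x-a)\cdot\nabla\psi\,dx=\frac1\pi\int_{\HH\cap\BB_s(a)}\zeta\,\big(2\phi+(y-a)\cdot\nabla\phi\big)\,dy .
\]
Since $2(y-a)\cdot(y-y')=D^2+d^2-d'^2$, we have
\[
\big(2+(y-a)\cdot\nabla_y\big)D^{-3}=\tfrac12D^{-3}+\tfrac32(d'^2-d^2)D^{-5}.
\]
The same formula holds for $D_*$, with $d'^2$ replaced by $d'^2-4Rz'$, which is the squared distance from $a$ to the mirror image of $y'$. Hence
\[
\big(2+(y-a)\cdot\nabla_y\big)\Gamma=\tfrac12\Gamma+\tfrac32(d'^2-d^2)\Gamma_5+L,
\]
where $L=0$ in case (A) and $L=6Rz'D_*^{-5}$ in case (B).

We insert \eqref{green} in $\mathcal P(s)$. The resulting double integral converges absolutely. The middle term of the last formula is antisymmetric in $(y,y')$, so it gives no contribution when both points lie in $\BB_s(a)$. Thus, with integrals over $\HH\times\HH$,
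\[
8\pi^3\mathcal P(s)=\iint_{d<s}\big(\tfrac12\Gamma+L\big)\zeta\zeta'+\frac32\iint_{d<s<d'}(d'^2-d^2)\,\Gamma_5\,\zeta\zeta' .
\]
Both kernels are nonnegative. We multiply by $3s^{-4}$, integrate over $s\in(0,\infty)$, and symmetrize. This gives
\[
\int_0^\infty3s^{-4}\mathcal P(s)\,ds=Q .
\]
The interchange of integrals is justified by Tonelli's theorem for the part $\zeta^+\zeta'^+$, and by Lemma \ref{lem:cross} for the rest.

Finally, $m(\infty)=0$, while $m(0)=\frac{4\pi}3\Phi(a)$ in case (A) and $m(0)=0$ in case (B). The lemma follows on multiplying \eqref{mono} by $3s^{-4}$ and integrating.
\end{proof}

\begin{lemma}\label{lem:energy}
In both cases, $\int_{B_R}|V|^2\le CR$ for $R\ge1$. In case (A) we have $F\ge0$ and
\begin{equation}\label{univ}
\limsup_{R\to\infty}\frac1R\int_{B_R}|V|^2\le C_*F,
\end{equation}
where $C_*$ is an absolute constant. In case (B) we have
\begin{equation}\label{extra}
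\iint_{\HH\times\HH}z'D_*^{-5}\,\zeta^+(y)\,\zeta^+(y')\,dy\,dy'<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal I(R)=\int_{\HH\cap\BB_R}\zeta^+\phi_+\,dy$, and note that $\eta\ge(2R)^{-3}$ in $\BB_R$.

In case (A), by \eqref{force} and \eqref{signA}, the right-hand side of \eqref{idA} is at most $FR^{-2}+CR^{-3}$. By Lemma \ref{lem:cross} and \eqref{Kbound},
\[
Q\ge\frac1{2\pi}\int\eta\,\zeta^+\phi_+\,dy-CR^{-3}.
\]
Therefore
\begin{equation}\label{IA}
0\le\mathcal I(R)\le16\pi FR+C,
\end{equation}
which also shows that $F\ge0$.

In case (B), by \eqref{force} and \eqref{signB}, the right-hand side of \eqref{idB} is at most $CR^{-2}$. The same argument gives $\mathcal I(R)\le CR$. This time we may also keep the term $K_*$, which is at least $\frac38R^{-2}z'D_*^{-5}$ when both points lie in $\HH\cap\BB_R$. Letting $R\to\infty$, we obtain \eqref{extra}.

It remains to bound the energy in terms of $\mathcal I$. In the rest of the proof, $c$ denotes absolute constants. By \eqref{phi}, \eqref{five} and, in case (B), the symmetry,
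\begin{equation}\label{en5}
\int_{B_R}|V|^2dx\le c\int_{\HH\cap\BB_R}\big(|\nabla\phi|^2+\varrho^{-2}\phi^2\big)\,dy .
\end{equation}
Write $\phi_+=\phi_1+\phi_2$, where $\phi_1$ is the potential of the part of $\zeta^+$ in $\BB_{2R}$. By Hardy's inequality in $\R^4$,
\[
\int_\HH\big(|\nabla\phi_1|^2+\varrho^{-2}\phi_1^2\big)\le2\int_\HH|\nabla\phi_1|^2\le2\,\mathcal I(2R).
\]
In the same way, the contribution of $\phi_-$ to \eqref{en5} is bounded independently of $R$.

To estimate $\phi_2$, let $R_j=2^jR$ and $E_j=\HH\cap\{R_j/2<|y|<R_j\}$, $j\ge2$. In case (A), set $J_j=\int_{E_j}\zeta^+$. In case (B), set $J_j=R_j^{-1}\int_{E_j}z\zeta^+$. From the form of $\Gamma$, and from \eqref{gB} in case (B), we get
\[
J_j^2\le cR_j^3\,\mathcal I(R_j),\qquad \phi_2+R|\nabla\phi_2|\le c\sum_{j\ge2}J_jR_j^{-3}\quad\text{in }\HH\cap\BB_R .
\]
So the contribution of $\phi_2$ to \eqref{en5} is at most $cR\sup_j\mathcal I(R_j)/R_j$. Altogether,
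\[
\frac1R\int_{B_R}|V|^2\le c\,\sup_{s\ge R}\frac{\mathcal I(s)}s+\frac CR ,
\]
and the lemma follows.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:decay}
Let $v$ be admissible and satisfy (A) or (B), and let $u$ be given by \eqref{frame}. Then, for large $|x|$ and all $t$,
\[
|\nabla^k\bar u(x)|\le C|x|^{-1-k}\quad(k=0,1,2),\qquad |u(x,t)-\bar u(x)|\le C|x|^{-3}.
\]
In particular, $|v(x,t)|\le C|x|^{-1}$ and $|v(x,t)-\bar u(x)|\le C|x|^{-2}$. Moreover:
\begin{itemize}
\item[(i)] In case (A), $F\ge0$ and \eqref{univ} holds. If $F>0$, the rate is optimal:
\[
\liminf_{R\to\infty}\ R\sup_{R\le|x|\le2R}|\bar u(x)|>0 .
\]
\item[(ii)] In case (B), $F=0$ and $|x|\,|\bar u(x)|\to0$ as $|x|\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The field $V_R(x)=RV(Rx)$ solves \eqref{st} with the force $R^3f(Rx)$, which tends to zero in $C^1(A^*)$ as $R\to\infty$. By Lemma \ref{lem:energy}, $V_R$ is bounded in $L^2(A^*)$. By Lemma \ref{lem:reg}, it is bounded in $C^{2,1/2}(A)$. This gives the estimates for $\bar u$. The others follow from \eqref{osc}, \eqref{frame} and the boundedness of $x_0$. It also follows that the family $V_R$, $R\ge1$, is relatively compact in $C^2_{\rm loc}(\R^3\setminus\{0\})$.

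Suppose that $V_R\to0$ in $C(A)$ along a sequence $R\to\infty$. Then $V_R\to0$ in $C^2(A)$, and the gradient of the corresponding pressure tends to zero. Hence the momentum flux of $V_R$ through the sphere $|x|=\frac32$ tends to zero. This flux equals $\int_{B_{3R/2}}f$, so $F=0$. This proves (i).

In case (B), for $y,y'\in\HH$ with $R<|y|,|y'|<2R$, we have $z'D_*^{-5}\ge czz'R^{-6}$. So \eqref{extra} implies
\[
R^{-3}\int_{\HH\cap\{R<|y|<2R\}}z\,\zeta^+\,dy\to0 .
\]
This quantity is invariant under the scaling. Therefore every limit $V_\infty$ of $V_R$, as $R\to\infty$, is irrotational and solenoidal in $\R^3\setminus\{0\}$. Its components are harmonic and bounded by $C|x|^{-1}$, so $V_\infty=\alpha|x|^{-1}$ for a constant vector $\alpha$. Since $\Div V_\infty=0$, we get $\alpha=0$. Thus $|x|\,|V|\to0$, and $F=0$ by the preceding paragraph.
\end{proof}

\section{Asymptotic Structure of the Far Field}
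The Landau solution \cite{L} with net force $F>0$ is the field $U^F$ given by \eqref{phi} with
\[
\phi=\frac2{\kappa|x|-z},\qquad \zeta=\frac{4(\kappa^2-1)}{(\kappa|x|-z)^3},
\]
where $\kappa>1$ is determined by $F$. It solves the steady equations with the point force $Fe_3\delta_0$, and $|U^F|\le cF|x|^{-1}$ for small $F$. We set $U^0=0$.

The following lemma is the argument of \cite{KS}. We include it because our force does not have bounded support.

\begin{lemma}\label{lem:KS}
There is an absolute constant $\varepsilon_0>0$ such that, if $0\le F<\varepsilon_0$ and $\limsup_{|x|\to\infty}|x|\,|V(x)|<\varepsilon_0$, then $V-U^F=O(|x|^{-7/4})$.
\end{lemma}

\begin{proof}
Cut off the stream function and the pressure of $U^F$ near the origin. We obtain a smooth solution $\widetilde U$ of \eqref{st} whose force $\widetilde f$ has bounded support and integral $Fe_3$. Let $S$ be the steady Stokes tensor. The difference $h=V-\widetilde U$ is $O(\la x^{-1})$, so by Liouville's theorem
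\[
h=S*(f-\widetilde f)-\nabla S*(h\otimes V+\widetilde U\otimes h).
\]
Since $f-\widetilde f$ has zero integral and is $O(\la x^{-5})$, this yields
\[
|h|\le C\la x^{-2}+c\,\varepsilon_0\,|x|^{-2}*\big(|x|^{-1}|h|\big),
\]
with $c$ absolute. Here the contribution of a bounded region has been included in the first term. Now $|x|^{-2}*|x|^{-1-\gamma}=c_\gamma|x|^{-\gamma}$ for $0<\gamma<2$. Hence the finite number
\[
N_\delta=\sup\frac{|h|}{|x|^{-7/4}+\delta|x|^{-1}}
\]
satisfies $N_\delta\le C+c\,\varepsilon_0N_\delta$, uniformly in $\delta>0$. We take $\varepsilon_0$ small and let $\delta\to0$.
\end{proof}

\begin{theorem}\label{thm:asym}
Let $v$ be admissible. The following expansions hold uniformly in $t$.
\begin{itemize}
\item[(i)] There is an absolute constant $F_0>0$ such that, if (A) holds and $F\le F_0$, then
\[
v(x,t)=U^F(x)+O(|x|^{-7/4}).
\]
\item[(ii)] If (B) holds, then there is a constant $\sigma$ such that
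\[
v(x,t)=\sigma\,\frac{3z^2-|x|^2}{|x|^5}\,x+O(|x|^{-3}\log|x|).
\]
\end{itemize}
\end{theorem}

\begin{proof}
In case (A), with $F\le1$, we apply the second estimate of Lemma \ref{lem:reg} to $V_R$ and use \eqref{univ}. This gives $\limsup|x|\,|V|\le cF^{1/5}$, with $c$ absolute. So (i) follows from Lemma \ref{lem:KS} and Theorem \ref{thm:decay}.

In case (B), Theorem \ref{thm:decay} and Lemma \ref{lem:KS} give $F=0$ and $V=O(|x|^{-7/4})$. Thus $V\otimes V=O(|x|^{-7/2})$. The formula
\[
V=S*f-\nabla S*(V\otimes V)
\]
then gives $V=O(|x|^{-2})$. We use this formula once more, now with $V\otimes V=O(|x|^{-4})$, and expand the kernels. We obtain
\[
V_i=M_{jk}\,\partial_kS_{ij}+O(|x|^{-3}\log|x|),\qquad M_{jk}=-\int_{\R^3}(f_jx_k+V_jV_k)\,dx .
\]
By the axial symmetry and the absence of swirl, $M$ is diagonal with $M_{11}=M_{22}$. Moreover,
\[
\partial_jS_{ij}=0,\qquad \partial_3S_{i3}=\frac{|x|^2-3z^2}{8\pi|x|^5}\,x_i .
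\]
This proves the expansion for $V$. It passes to $u$ by \eqref{osc}, and to $v$ because a bounded translation changes the leading term by $O(|x|^{-3})$.
\end{proof}

\begin{remark}\label{rem:nec}
Let $v$ be admissible with $F>0$, and suppose that $\bar u=U^F+o(|x|^{-1})$. By Lemma \ref{lem:reg}, $V_R\to U^F$ in $C^2(A)$. Since $U^F$ has $\zeta>0$, condition (A) holds. Thus (A) is necessary for a Landau asymptote, for every $F>0$. For $0<F\le F_0$ it is necessary and sufficient.
\end{remark}

\begin{remark}
For large $F$, Theorem \ref{thm:decay} shows that the limits of $V_R$ are solutions in $\R^3\setminus\{0\}$ bounded by $C|x|^{-1}$. Whether all such solutions are Landau solutions is a question raised by \v Sver\'ak \cite{Sv}, which we do not answer.
\end{remark}

\section{Solvability for Large Data}
Fix $R_0,M>0$. Let $\mathscr F$ be the set of smooth $T$-periodic forces that are axisymmetric without swirl, are supported in $B_{R_0}$, and satisfy $\sup_t\|b\|_{C^2}\le M$. We give $\mathscr F$ the weak-$*$ topology of $L^\infty$, which is metrizable on this set. For $b\in\mathscr F$ write $\curl b=\varrho\,g\,e_\theta$. Then $g$ is smooth and $|g|\le cM$.

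A force with $g\not\equiv0$ is \emph{of type (A)} if $g\ge0$. It is \emph{of type (B)} if it is mirror-symmetric and $zg\ge0$. Both properties are preserved under multiplication by any positive number. For type (A) and $\Omega=\R^3$, the net force is $F=\frac12\int\varrho^2\bar g\,dx>0$.

For example, $\beta(|x|,t)e_3$ is of type (A) if $\beta\not\equiv0$ is nonincreasing in $|x|$. Translating such a force into $\{z>0\}$ and adding its mirror image gives a force of type (B).

When $\Omega=\R^3$, the change of variables \eqref{frame} turns \eqref{PR} into the same problem with $\xi\equiv0$ and with the force $b(x-x_0(t)e_3,t)$. This force is again periodic with bounded support, and is of type (A) if $b$ is. So it suffices to consider $\xi\equiv0$. The vorticity equation is then
\begin{equation}\label{vort}
\partial_t\zeta+u\cdot\nabla\zeta=\Delta_5\zeta+g .
\end{equation}
The next lemma combines invading domains, as in \cite{GS}, with the classical estimates for $\zeta$ \cite{UY}.

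\begin{lemma}\label{lem:ex}
Let $\Omega=\R^3$ and $\xi\equiv0$. For each $b\in\mathscr F$, problem \eqref{PR} has an admissible solution $u$, smooth in $\R^3\times\R$, with
\begin{equation}\label{unif}
\sup|\zeta|+\sup_t\big(\|\nabla u\|_2+\|u\|_6\big)\le C(T,R_0,M).
\end{equation}
It is mirror-symmetric if $b$ is. If $b_j\to b$ in $\mathscr F$, then along a subsequence the corresponding $\zeta_j$ and $\nabla\zeta_j$ converge locally uniformly to those of a solution for $b$ with the same properties.
\end{lemma}

\begin{proof}
Let $n>R_0$, and let $\zeta_*(\varrho,z,t)$ be continuous on $\overline{\BB}_n\times\R$ and $T$-periodic. Solve $-\Delta_5\phi=\zeta_*$ with $\phi=0$ on $\partial\BB_n$, and define $u$ by \eqref{phi}. This field is bounded, solenoidal in $B_n$, and tangent to $\partial B_n$.

Let $\mathcal U(t,s)$ be the evolution operator of \eqref{vort} with this $u$, with $g=0$, and with $\zeta=0$ on the boundary. Note that $\Delta_5=\Delta+2\varrho^{-1}\partial_\varrho$, and that $\int_{B_n}\varrho^{-1}\partial_\varrho|\zeta|^p\,dx\le0$. Hence, with norms over $B_n\subset\R^3$,
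\[
\frac d{dt}\|\zeta\|_p^p+\frac{4(p-1)}p\big\|\nabla|\zeta|^{p/2}\big\|_2^2\le0,\qquad 1<p<\infty .
\]
Thus $\mathcal U$ is a contraction in every $L^p$. Nash's iteration (see \cite{FS}) gives
\[
\|\mathcal U(t,s)\|_{L^1\to L^\infty}\le c(t-s)^{-3/2},
\]
with $c$ absolute. Therefore
\[
\zeta(t)=\int_{-\infty}^t\mathcal U(t,s)g(s)\,ds
\]
is the unique periodic solution of \eqref{vort} with this $u$, and $|\zeta|\le C_0(R_0,M)$. By the parabolic $L^p$ estimates in $\BB_n$, the map $\zeta_*\mapsto\zeta$ is continuous and compact on the set $\{|\zeta_*|\le C_0\}$. Schauder's theorem gives a fixed point. If $b$ is mirror-symmetric, we work with functions that are odd in $z$.

We next derive bounds that are independent of $n$. Put $Y(t)=\|\omega(t)\|_2^2$. The field $u$ is solenoidal and tangent to the boundary of a ball, so it has zero mean and satisfies
\[
\|u_\varrho/\varrho\|_2\le\|\nabla u\|_2\le Y^{1/2},\qquad \|u\|_6\le cY^{1/2}.
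\]
Multiplying \eqref{vort} by $\psi$ and integrating over $B_n\times(0,T)$, we find
\[
\int_0^TY\,dt=\int_0^T\!\!\int b\cdot u\,dx\,dt,\qquad\text{hence}\qquad\int_0^TY\,dt\le C .
\]
Multiplying it by $\varrho^2\zeta$ instead, we get
\[
\frac{dY}{dt}\le2\int u_\varrho\,\zeta\,\omega\,dx+CY^{1/2}.
\]
Since $|\zeta|\le C_0^{3/5}|\omega/\varrho|^{2/5}$, H\"older's inequality yields
\[
\int|u_\varrho\,\zeta\,\omega|\,dx\le C\,\|u_\varrho/\varrho\|_2^{2/5}\,\|u\|_6^{3/5}\,\|\omega\|_2^{7/5}\le CY^{6/5}.
\]
So $\frac d{dt}\log(1+Y)\le C(1+Y)^{1/5}$. Together with the bound on $\int_0^TY$ and periodicity, this proves \eqref{unif} in $B_n$.

By \eqref{unif}, the velocities are locally bounded, uniformly in $n$. The interior parabolic $L^p$ estimates then show that $\zeta$ and $\nabla\zeta$ converge locally uniformly along a subsequence. For each $t$, the velocities converge locally uniformly to the unique solenoidal field $u(t)\in L^6$ whose curl is $\varrho\zeta(t)e_\theta$. The limit satisfies \eqref{vort} and \eqref{unif}.

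Since $u\in L^\infty(\R;L^6)$, all its spatial derivatives are bounded \cite{Se}. Also
\[
\partial_tu=\Delta u-\mathbb P(u\cdot\nabla u-b),
\]
where $\mathbb P$ is the Helmholtz projector. Hence $u$ is smooth and uniformly continuous in $(x,t)$. Being in $L^6(\R^3\times(0,T))$, it tends to zero at infinity, uniformly in $t$. The last assertion follows from the same compactness argument, which uses only \eqref{unif} and the bound on $g$.
\end{proof}

\begin{theorem}\label{thm:ex}
Let $\Omega=\R^3$, and let $R_0$ and $M$ be arbitrary.
\begin{itemize}
\item[(i)] Let $\xi$ be any smooth $T$-periodic function with zero average, and let $b_0\in\mathscr F$ be of type (A). For every $b$ in a neighborhood of $b_0$ in $\mathscr F$, problem \eqref{PR} has an admissible solution that satisfies (A) with $F>0$. It decays like $|x|^{-1}$, and no faster.
\item[(ii)] Let $\xi\equiv0$, and let $b_0\in\mathscr F$ be of type (B). For every mirror-symmetric $b$ in a neighborhood of $b_0$ in $\mathscr F$, problem \eqref{PR} has an admissible solution that satisfies (B). It is $O(|x|^{-2})$, with the expansion of Theorem \ref{thm:asym}(ii).
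\end{itemize}
\end{theorem}

\begin{proof}
After the change of variables \eqref{frame}, which is continuous for the weak-$*$ topology, we may assume $\xi\equiv0$, with a larger $R_0$.

Consider any solution for $b_0$ with the properties of Lemma \ref{lem:ex}. Its $\zeta$ is periodic and tends to zero at infinity. We apply the strong maximum principle to \eqref{vort}, in $\R^5$ for type (A) and in $\{z>0\}$ for type (B). For type (A) we find $\zeta>0$ everywhere. For type (B) we find $\zeta>0$ for $z>0$ and, by Hopf's lemma, $\partial_z\zeta>0$ for $z=0$. Thus $\zeta$, respectively $\zeta/z$, has a positive lower bound on $\partial B_{2R_0}\times\R$.

We claim that $\zeta$, respectively $\zeta/z$, is positive on this set for the solution of Lemma \ref{lem:ex}, whenever $b$ is close enough to $b_0$. Otherwise there is a sequence $b_j\to b_0$ for which this fails. By the last assertion of that lemma, it then fails for some solution corresponding to $b_0$, which is a contradiction.

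Outside $B_{2R_0}$ we have $g=0$, so the maximum principle gives $\zeta\ge0$, respectively $z\zeta\ge0$, there. Hence (A) or (B) holds. In (i), $F=\int\bar b_3$ is positive for $b$ near $b_0$. The conclusions follow from Theorems \ref{thm:decay} and \ref{thm:asym}.
\end{proof}

\begin{remark}
Because the topology is weak, Theorem \ref{thm:ex} also covers forces whose curl changes sign with large amplitude. Let $b_0$ be of type (A). Let $b_1$ be any smooth $T$-periodic force of bounded support, axisymmetric without swirl, with $\bar b_1=0$. Then part (i) applies to $b_0(x,t)+b_1(x,Nt)$ for all sufficiently large integers $N$.
\end{remark}

We conclude with the classical steady problem in an exterior domain. Let $\mathscr B$ be a smooth body of revolution with connected exterior, and let $\Omega_\varepsilon$ be the exterior of $\varepsilon\mathscr B$. Let $\xi\equiv0$, and let $b\in\mathscr F$ be independent of time. Leray's method, carried out in the class of fields that are axisymmetric without swirl, gives a weak solution of \eqref{PR} in $\Omega_\varepsilon$ with
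\begin{equation}\label{leray}
\|\nabla v\|_2^2\le\int b\cdot v\,dx ;
\end{equation}
see \cite[Chapter X]{GaB}. It can be taken mirror-symmetric if $\mathscr B$ and $b$ are.

\begin{theorem}\label{thm:obst}
Let $b$ be independent of time, of type (A), and of any size. For all sufficiently small $\varepsilon$, every steady weak solution of \eqref{PR} in $\Omega_\varepsilon$ that is axisymmetric without swirl and obeys \eqref{leray} satisfies (A). It is therefore physically reasonable. If $b$ is of type (B), the same holds for mirror-symmetric solutions with (B) in place of (A), and these are $O(|x|^{-2})$.
\end{theorem}

\begin{proof}
Such solutions are admissible. Take any sequence of them with $\varepsilon\to0$, and extend each by zero. By \eqref{leray}, their Dirichlet integrals are bounded. A subsequence converges weakly, and with all derivatives near $\partial B_{2R_0}$, to a weak solution $v$ in $\R^3\setminus\{0\}$ with $\nabla v\in L^2$ and $v\in L^6$.

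The origin is removable. Indeed, a solenoidal test field can be written near the origin as $\curl h$ with $h(0)=0$. Cutting off $h$ in $B_\delta$ changes the field by $O(\delta^{1/2})$ in $H^1$. So $v$ is a smooth solution in $\R^3$ that tends to zero at infinity.

As in the proof of Theorem \ref{thm:ex}, the function $\zeta$, respectively $\zeta/z$, is positive on $\partial B_{2R_0}$ for $v$. The same is then true along the subsequence, for small $\varepsilon$. Since the sequence was arbitrary, it is true for all the solutions considered, once $\varepsilon$ is small enough. The maximum principle extends the sign to the exterior of $B_{2R_0}$, and Theorems \ref{thm:decay} and \ref{thm:asym} apply.
\end{proof}

\end{document}
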